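# Data-Driven Qubit Characterization and Optimal Control with a Near-Optimal Number of Shots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Control pulses for a poorly characterized qubit can be optimized on a recurrent network trained on measurement data. We give a protocol of this kind with a proven guarantee. The qubit may have unknown nonlinear pulse distortions of finite memory and classical noise of arbitrary statistics and time correlations. Consider pulses of $L$ segments that accumulate a bounded amount of noise. At any fixed accuracy, $L^2\,\mathrm{polylog}\,L$ shots yield a network that predicts every pulse, and a gate set that matches the global optimum available with full knowledge of the device. Every protocol needs $\Omega(L^2)$ shots. Protocols that choose their probe pulses in advance, including training on random pulses, need $\Omega(L^K)$ shots, where $K$ grows without bound as the required error decreases.

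## I. Introduction

A pulse optimized on a model is only as good as the model. In spin qubits, the transfer function of the control line, the exchange interaction and the noise are all known imperfectly. Surrey et al. [1] therefore train a recurrent neural network (RNN) on random probe pulses, and use it to minimize the loss of gate set calibration [2].

On an idealized simulation of an $ST_0$ qubit they reach an infidelity of 1.11%, comparable to an optimizer that knows the device. On a more realistic simulation their best gate set has 5.24% and their average is 26%, although the network predicts 95% of the test pulses to within 0.05.

Three things can go wrong in such a scheme. Accuracy on random pulses need not extend to optimized pulses. The calibration loss is only a proxy for the infidelity. Gradient descent can stop in a local minimum. We give a protocol that provably avoids all three, and show that the first problem is intrinsic to random probing.

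### A. Previous Work

Models learned from random pulses [1,3], graybox models [4] and actively sampled surrogates [5] are supported by simulations or experiments. Self-consistent tensor-network fits [6] also accommodate imperfect controls and correlated noise. We know of no guarantee for these methods that covers all pulses under general correlated noise.

Noise spectroscopy extends to non-Gaussian noise [7], and its control-adapted form [8,9] is closest to our aim. It assumes trusted pulses and estimates $O(L^k)$ spectra at perturbative order $k$ [9], so its exponent grows with the accuracy. Rigorous learning bounds exist for stationary Gaussian noise probed with trusted gates [10], and for a finite-dimensional memory probed with known instruments [11]. Our result needs no trusted pulses, Gaussianity, stationarity or finite noise memory, and its exponent of $L$ is optimal.

We borrow several ideas. Lemma 1 is a variant of linear gate set tomography [12], and Lemma 2 is a multiplicative form of Gordin's martingale decomposition [13]. Lemma 4 combines the noisy power method [14] with greedy matrix approximation [15]. The power method gives a quadratic dimension dependence for quadratic bandits [16], and gaps between adaptive and nonadaptive sampling are known for related bandit problems [17]. Our last stage is uncertainty sampling with the usual determinant bound [18].

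### B. Motivation and Approach

Random pulses dynamically decouple a qubit, so they suppress the noise correlations that a surrogate has to learn. We instead use random pulses with a small bias, which couples them to one chosen temporal noise mode. Iterating the bias finds the dominant modes of the noise covariance.

For classical noise, these modes also carry nearly all of every higher-order correlation. Their number does not depend on $L$. They become the filters of a linear RNN, whose readout is then fitted on a few selected pulses.

Section II introduces the model and states the results. Sections III–V describe and analyze the probing, the network and the pulse optimization. Section VI treats the $ST_0$ qubit and the lower bounds. The appendices prove the four lemmas. All results are analytical.

## II. Notation and Results

A pulse $w=w_1\dots w_L$ is a word over $q$ voltage levels, one of which is the rest level. The history $s_t$ consists of the last $m$ levels, and $s_0=s^\circ$ is the all-rest history. Segment $t$ depends on the window $x_t=(s_{t-1},w_t)$. For a window $x=(s,a)$, the next history is written $s'$.

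Nominally, a segment rotates the Bloch vector by an unknown $R(x)\in SO(3)$. The table $R$ thus includes any transfer function of memory $m$ and any nonlinearity. We put $g_t=R(x_t)\cdots R(x_1)$.

Each shot draws an independent noise realization $\xi$ from an unknown law. Given $\xi$, segment $t$ applies a real matrix $M_t(x_t)$ with $\|M_t\|\le1$. Noise that is independent between segments may be averaged into $M_t$. As in [1], the qubit starts in $|0\rangle$, with Bloch vector $e$, and is measured along $e$. The outcome $Y=\pm1$ has mean

$$z(w)=\mathbb E_\xi\; e^TM_L(x_L)\cdots M_1(x_1)\,e .$$

Shorter probes are allowed. We make two assumptions.

**(A1) Controllability.** Let $h(g,s)$ be polynomial of degree at most 6 in the entries of $g$, and let $\bar h$ be its mean over Haar-random $g$ and uniform $s$. For some $\ell\ge m$, every such $h$ and every starting point $(g_0,s_0)$, a uniformly random pulse satisfies

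$$|\mathbb E\,h(g_\ell,s_\ell)-\bar h|\le \|h\|_\infty/(12q^m).$$

By iteration, the error after $r$ segments decays exponentially in $r$. We call this *mixing*.

**(A2) Bounded accumulated noise.** The quantities $\eta_t=\max_x\|M_t(x)-R(x)\|$ satisfy $(\mathbb E\eta_t^k)^{1/k}\le\sqrt k\,\lambda/L$ for all $k\ge1$.

The constant $\lambda$ need not be small. The protocol knows only $q,m,\ell,\lambda$. Constants $c,C$ and $\gamma<1$ depend only on these numbers, and $\tilde O$ also hides powers of $\log L$.

A *gate pulse* $v$ occupies the slot of segments $\ell+1,\dots,L-\ell$, with history $s^\circ$ at both ends. Its noise-averaged Bloch matrix is $\mathcal M(v)=\mathbb E\,M_{L-\ell}\cdots M_{\ell+1}$. For the targets $\mathcal G=\{X_{\pi/2},Y_{\pi/2}\}$, the mean entanglement infidelity is

$$I=\min_{O\in O(3),\,Oe=e}\ \frac12\sum_{G\in\mathcal G}\frac{3-\operatorname{tr}\big(G^TO\mathcal M(v_G)O^T\big)}4 .\tag{1}$$

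The minimum removes the common $Z$ rotation and sign that these measurements cannot detect [1]. Let $I_{\rm opt}$ be the least value of $I$ over all pairs of gate pulses.

**Theorem 1.** Let $0<\varepsilon\le\frac12$ and $L\ge\varepsilon^{-C}$. The protocol below uses at most

$$L^2\left(\frac{\log L}{\varepsilon}\right)^{C}+e^{C\log^2(1/\varepsilon)}$$

shots. With probability at least $1-\varepsilon$ it returns

1. a linear RNN $\hat z$ of width at most $e^{C\log^2(1/\varepsilon)}$ with $|\hat z(w)-z(w)|\le\varepsilon$ for all $q^L$ pulses;
2. a gate set with $I\le I_{\rm opt}+\varepsilon$.

For fixed $\varepsilon$, it needs polynomially many arithmetic operations in $L$.

**Theorem 2.** Fix $\lambda>0$. There are constants $\varepsilon_1,\varepsilon_3,\varepsilon_5,\ldots>0$ for which the following holds for large $L$, already for $q=2$, $m=0$ and a known table $R$ satisfying (A1). Suppose a protocol reaches $I\le I_{\rm opt}+\varepsilon$ with probability $3/4$ under every noise satisfying (A2).

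1. If $\varepsilon\le\varepsilon_1$, it needs $\Omega(L^2)$ shots.
2. If $\varepsilon\le\varepsilon_K$ for an odd $K\ge3$, and its probes do not depend on measured outcomes, it needs $\Omega_K(L^K)$ shots.

The second bound applies to the protocol of [1], whatever its probe distribution, network, loss and optimizer.

## III. Device Probing

By (A2) and Markov's inequality, $\max_t\eta_t\le\lambda\log L/L$ except with probability $e^{-(\log L)^2/10}$. We condition on this event. For $L\ge\varepsilon^{-C}$, this changes the law of the entire experiment by at most $\varepsilon/10$, changes each noise average by $O(1/L)$, and preserves (A2) up to a constant.

### A. Short Pulses

We first measure all pulses of at most $2\ell+1$ segments and fit a noise-free table to them.

**Lemma 1.** With $O(L^2\log(1/\varepsilon))$ shots and failure probability $\varepsilon/10$, one obtains a table $\hat R$ that satisfies (A1) and

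$$\|\hat R(x)-O_{s'}R(x)O_s^T\|\le C/L$$

for some $O_s\in O(3)$ with $O_se=e$.

Replacing $M_t(x)$ by $O_{s'}M_t(x)O_s^T$ changes neither $z$ nor $I$. From now on we therefore take $R=\hat R$ to be known, at the cost of adding $C/L$ to $\eta_t$.

### B. Noise Coordinates

Let $\mathcal Y$ be the space of $3\times3$ matrix-valued functions of $x=(s,a)$ whose average over $a$ vanishes. Its inner product is $\mathbb E_x\operatorname{tr}(y^Ty')$.

**Lemma 2.** For each $\xi$ there are $W\in(0,1]$, a matrix $y_0$, and $y_1,\dots,y_L\in\mathcal Y$, all independent of the pulse, with the following properties. Put $D_0=y_0$ and

$$D_t=g_{t-1}^Ty_t(x_t)g_{t-1},\qquad V_t=(1+D_t)\cdots(1+D_0)\,W .$$

Then, for every pulse,

$$M_L\cdots M_1=g_LV_L,\qquad\|V_t\|\le1,\qquad\|y_t\|\le C\sum_{k\ge0}\gamma^k\eta_{t+k}.\tag{2}$$

Here $\eta_t=0$ outside $1\le t\le L$.

Choose an orthonormal basis $v_i$ of $\mathcal Y$ in which each element is scalar, antisymmetric, or symmetric and traceless. Use matrix units at $t=0$. The coordinates $y_{t,i}$ form a vector $\chi=\sqrt L\,(y_{t,i})\in\mathbb R^n$ with $n=\Theta(L)$. Define

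$$S=\mathbb E\,[W\chi\chi^T].$$

Equation (2), (A2) and Minkowski's inequality give

$$\mathbb E|\chi|^k\le(Ck)^{k/2},\qquad S\succeq0,\qquad\operatorname{tr}S\le C,\qquad|S_{\alpha\beta}|\le C_1/L .\tag{3}$$

### C. Biased Random Pulses

Set $\theta=c\varepsilon^4$, $r=\lceil\log^2L\rceil$ and $d=\lceil Cr/\theta^2\rceil$. Form $S^\circ$ from $S$ by keeping only the entries whose times satisfy $2r<t,t'\le L-2r$ and $\operatorname{dist}(t-t',d\mathbb Z)>2r$. This discards a fraction $O(r/d)$ of the entries, so $\|S-S^\circ\|_F\le\theta$.

The device itself can multiply a vector by $S^\circ$.

**Lemma 3.** Given $u\in\mathbb R^n$ and $\delta\in[dL^{-1/2}(\log L)^C,1]$, one can compute $S^\circ u+\zeta$ from $\tilde O(d^3L^2/\delta^2)$ shots. For each fixed unit vector $f$, the error obeys $|f^T\zeta|\le\delta\|u\|_\infty$ except with probability $e^{-\log^2L}$.

**Lemma 4.** With $L^2(\log L/\varepsilon)^C$ shots and failure probability $\varepsilon/4$, one obtains a symmetric $\hat S$ with $\|\hat S-S\|\le2\theta$.

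Let $p_1,\dots,p_\rho$ be the orthonormal eigenvectors of $\hat S$ with eigenvalue above $3\theta$, and let $P$ project onto them. By Weyl's inequality and (3),

$$\rho\le C/\theta,\qquad\|P^\perp SP^\perp\|\le5\theta,\qquad\|P^\perp SP^\perp\|_F^2\le C\theta .\tag{4}$$

## IV. Recurrent Network

### A. Compression of Higher Orders

Write $D_t=\sum_iy_{t,i}D^{t,i}$, where the matrices $D^{t,i}$ are known and bounded. Let $a_0=1$ and $a_k=k^{3k/4}$. Define a symmetric tensor $\Phi_k(w)$ whose entry at $(t_1,i_1),\dots,(t_k,i_k)$, for $t_1<\dots<t_k$, is

$$\frac{a_k}{k!\,L^{k/2}}\;e^Tg_LD^{t_k,i_k}\cdots D^{t_1,i_1}e .$$

Entries with coinciding times are zero. Put $\mu_k=\mathbb E[W\chi^{\otimes k}]/a_k$. Expanding (2) gives the exact identity

$$z(w)=\langle\Phi(w),\mu\rangle,\qquad\Phi=\bigoplus_k\Phi_k,\quad\mu=\bigoplus_k\mu_k .$$

Counting entries and using (3), both $|\Phi_k|$ and $|\mu_k|$ are at most $(Ck^{-1/4})^k$. Hence $|\Phi(w)|$ and $|\mu|$ are bounded by a constant $\Lambda$.

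The covariance controls every order. Let $(W',\chi')$ be an independent copy of $(W,\chi)$. The projector $1-P^{\otimes k}$ is at most the sum of $P^\perp$ over the $k$ tensor factors. Symmetry and Cauchy–Schwarz therefore give

$$a_k^2\,|(1-P^{\otimes k})\mu_k|^2\le k\,\mathbb E\big[WW'\langle P^\perp\chi,P^\perp\chi'\rangle\langle\chi,\chi'\rangle^{k-1}\big]\le k\,\|P^\perp SP^\perp\|_F\;\mathbb E|\chi|^{2k-2}.$$

Let $\mathbf P=\bigoplus_{k\le K}P^{\otimes k}$ and $\tau=\varepsilon/100$. Summing over $k$ with (3) and (4),

$$|\mathbf P^\perp\mu|^2\le C\sqrt\theta+C2^{-K}\le(\tau/\Lambda)^2\tag{5}$$

for $K=\lceil C\log(1/\varepsilon)\rceil$ and a small enough constant in $\theta$. The rank of $\mathbf P$ is $n_1=\sum_{k\le K}\rho^k\le e^{C\log^2(1/\varepsilon)}$.

### B. Architecture

The network stores a vector $h^\sigma\in\mathbb R^3$ for each word $\sigma$ of at most $K$ mode indices. Write $p_{j,t}(x)=\sum_i(p_j)_{t,i}v_i(x)$. The updates are

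$$h_t^{\emptyset}=R(x_t)h_{t-1}^{\emptyset},\qquad h_t^{\sigma j}=R(x_t)\Big[h_{t-1}^{\sigma j}+L^{-1/2}p_{j,t}(x_t)\,h_{t-1}^{\sigma}\Big].\tag{6}$$

We start from $h^\emptyset=e$ with all other vectors zero, and perform step $t=0$ with $R=1$. The coordinates of $\mathbf P\Phi(w)$ are then the numbers $e^Th_L^\sigma$, symmetrized over $\sigma$ and multiplied by $a_{|\sigma|}$. Any linear function of $\mathbf P\Phi$ is thus a linear readout of a network of width $3n_1$.

Dynamic programming covers all reachable states. At each step, extend every retained prefix by every level. Then keep one prefix for each history and each grid cell of side $c_\varepsilon/L$ in the hidden space.

Since $\sum_tL^{-1/2}|p_{j,t}|\le2$, products of the maps (6) are bounded independently of $L$. The $L$ rounding errors therefore sum to at most a constant multiple of $c_\varepsilon$, where the constant depends on $\varepsilon$ but not on $L$. For small $c_\varepsilon$ we obtain a set $\mathcal N$ of $L^{O(n_1)}$ pulses such that every $w$ has some $w^\circ\in\mathcal N$ with

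$$|\mathbf P\Phi(w)-\mathbf P\Phi(w^\circ)|\le\tau/\Lambda .\tag{7}$$

This computation uses no shots.

### C. Training

Rescale features and parameters as

$$\psi=(\psi^\parallel,\psi^\perp)=\Big(\Lambda\mathbf P\Phi,\ \tfrac\tau\Lambda\mathbf P^\perp\Phi\Big),\qquad\nu=\Big(\tfrac1\Lambda\mathbf P\mu,\ \tfrac\Lambda\tau\mathbf P^\perp\mu\Big).$$

Then $z=\langle\psi,\nu\rangle$, $|\psi^\parallel|\le\Lambda^2$ and $|\psi^\perp|\le\tau$. By (5), each component of $\nu$ has norm at most 1.

Start with $\Gamma=\tau^2\mathbb 1$. While some $w\in\mathcal N$ has $\psi(w)^T\Gamma^{-1}\psi(w)>3$, select it and add $\psi(w)\psi(w)^T$ to $\Gamma$. Each selection at least quadruples $\det\Gamma$. If $G^\parallel$ and $G^\perp$ are the Gram matrices of the two components after $J$ selections, then

$$4^J\le\det\Big(1+\frac{G^\parallel+G^\perp}{\tau^2}\Big)\le\det\Big(1+\frac{G^\parallel}{\tau^2}\Big)\det\Big(1+\frac{G^\perp}{\tau^2}\Big)\le\Big(1+\frac{J\Lambda^4}{\tau^2}\Big)^{n_1}2^J .$$

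The last step uses $\operatorname{rank}G^\parallel\le n_1$ and Hadamard's inequality. Thus the selection stops with $J\le Cn_1\log(n_1/\varepsilon)$.

Measure each selected pulse to accuracy $\tau/\sqrt J$, with total failure probability $\varepsilon/10$. This takes $e^{C\log^2(1/\varepsilon)}$ shots. With the estimates $\tilde z_j$, set

$$\hat\nu=\Gamma^{-1}\sum_j\psi(w^j)\tilde z_j,\qquad\hat z(w)=\langle\psi^\parallel(w),\hat\nu\rangle .$$

The error $\Delta=\hat\nu-\nu$ equals $\Gamma^{-1}\big[\sum_j\psi(w^j)(\tilde z_j-z(w^j))-\tau^2\nu\big]$. Hence $|\Gamma^{1/2}\Delta|\le\tau+\tau|\nu|\le3\tau$, and $|\Delta|\le3$. For every pulse,

$$\hat z(w)-z(w)=\langle\psi(w^\circ),\Delta\rangle-\langle\psi^\perp(w^\circ),\Delta\rangle+\langle\psi^\parallel(w)-\psi^\parallel(w^\circ),\Delta\rangle-\langle\psi^\perp(w),\nu\rangle .$$

The stopping rule bounds the first term by $3\sqrt3\,\tau$. The second is at most $3\tau$, the third is at most $3\tau$ by (7), and the last is at most $\tau$. Therefore

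$$\max_w|\hat z(w)-z(w)|\le13\tau .\tag{8}$$

Training requires only inner products of features. The product $\langle\Phi_k(w),\Phi_k(w')\rangle$ is a single time-ordered sum. A recursion like (6) on $\mathbb R^3\otimes\mathbb R^3$ evaluates it for all $k$ in $O(L^2)$ operations.

## V. Pulse Optimization

Let $A_s$ have the columns $g(\alpha)e$, where $\alpha$ ranges over the pulses of length $\ell$ that end in history $s$. Let $B_s$ have the rows $e^Tg(\beta)$, where $\beta$ ranges over all pulses of length $\ell$ applied from history $s$. Divide each matrix by the square root of its number of pulses.

Apply (A1) to $(f^Tge)^2$ times the indicator of $s$, and to $(e^Tgf)^2$, for unit vectors $f$. This gives

$$A_sA_s^T\succeq\tfrac14,\qquad B_s^TB_s\succeq\tfrac14 .\tag{9}$$

Take $s=s^\circ$. For a gate pulse $v$, the correspondingly normalized matrix of responses $z(\alpha v\beta)$ is $B_s\mathcal M(v)A_s+O(1/L)$, because the $2\ell$ outer segments contribute noise $O(1/L)$. Let $\hat Z(v)$ be the same matrix built from $\hat z$, and define $\hat{\mathcal M}(v)=B_s^+\hat Z(v)A_s^+$ with pseudoinverses. By (8) and (9),

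$$\|\hat{\mathcal M}(v)-\mathcal M(v)\|\le52\tau+O(1/L)$$

for every $v$. Inserting $\hat{\mathcal M}$ into (1) estimates the infidelity of every gate set within $39\tau+O(1/L)$.

To minimize this estimate globally, run the dynamic program over the slot, with the last $m$ levels at rest. Use the stacked hidden states of all prefixes $\alpha$ as the state, and search a grid of frames $O$. With fine enough grids this finds the minimum within $\tau$, in time polynomial in $L$. The result satisfies

$$I\le I_{\rm opt}+79\tau+O(1/L)\le I_{\rm opt}+\varepsilon .$$

Adding the shots and failure probabilities of the three stages completes the proof of Theorem 1. ∎

## VI. Protocol Validation

### A. The $ST_0$ Qubit

The Hamiltonian of [1] is $\frac12J(\epsilon')\sigma_Z+\frac12\Delta B_Z\sigma_X$, where $\epsilon'$ is the filtered voltage. With finitely many voltage levels and a kernel of finite support, it has the form of Sec. II. A noncausal kernel is first delayed.

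For locally Lipschitz $J$, the bound $\eta_t\le2$ and Duhamel's formula show that $\eta_t$ is at most a constant times $|\delta B_Z|+\sup|\delta\epsilon|$. The supremum is over segment $t$. Quasi-static and band-limited Gaussian noise therefore satisfy (A2), with $\lambda$ proportional to the noise amplitude times the pulse duration.

**Proposition.** Suppose that a rest segment rotates by an angle in $(0,\pi/3]$, and that some pulse from $s^\circ$ to $s^\circ$ does not preserve the axis of this rotation. Then $(g_t,s_t)$ equidistributes under uniformly random pulses, and (A1) holds for some $\ell$.

*Proof.* The rest rotation has order at least 6. Every proper closed subgroup of $SO(3)$ that contains it preserves its axis. Pulses from $s^\circ$ to $s^\circ$ therefore generate a dense subgroup.

The Markov operator of the random pulse is an $L^2$ contraction on the polynomials of any bounded degree. Let $h$ be an eigenfunction with eigenvalue $\omega$ of modulus one. Equality in Jensen's inequality forces $h(R(x)g,s')=\omega h(g,s)$ for every $x$. Thus the span of $h(\cdot,s^\circ)$ is invariant under $SO(3)$, and $h(\cdot,s^\circ)$ is constant.

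This constant is nonzero, because every history can reach $s^\circ$. The rest segment then gives $\omega=1$, and $h$ is constant. The powers of the operator consequently converge to the mean. ∎

In [1], $\Delta B_Z\Delta t\approx0.26$, so the first condition holds whenever $J\Delta t\le1$ at rest. The second is necessary for realizing the two target gates at all.

### B. Limits of Any Protocol

We now prove Theorem 2. Take levels $a=\pm1$, $m=0$, and a table satisfying the Proposition. Put $L'=L-2\ell$ and $\kappa=\lambda/6$. Outside the slot there is no noise. Inside it, let

$$M_t(a)=\exp\!\big[-\kappa(2+\xi\sigma_ta)/L'\big]\,R(a),$$

where $\xi\in[-1,1]$ and the $\sigma_t$ are fixed, uniformly chosen hidden signs. This is classical depolarizing noise with a voltage-dependent rate, and it satisfies (A2).

A gate pulse has overlap $y=\sum_t\sigma_tv_t/L'$ with the signs. Its Bloch matrix is a rotation multiplied by $f(y)=\mathbb E\,e^{-2\kappa-\kappa\xi y}$, so its infidelity is at least $\frac34(1-f(y))$. By equidistribution, a bounded number of final segments can set the rotation to any fixed accuracy. Since $f$ is convex and both $y=\pm1$ can be approached,

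$$I_{\rm opt}=\tfrac34\big(1-\max f\big)+o(1).$$

A probe that covers $t\ge1$ slot segments has $|z|\le e^{-\kappa t/L'}$. Two hypotheses with means $z,z'$ therefore have single-shot relative entropy at most

$$\frac{(z-z')^2}{1-z'^2}\le C\,\frac Lt\,(z-z')^2 .\tag{10}$$

*Part 1.* Take $\xi=1$ and $\varepsilon_1=\frac3{16}(e^{-\kappa}-e^{-3\kappa/2})$. Success requires $y\le-\frac12$ for the first output gate, so $\mathbb Ey\le-\frac18$.

Flipping one of the $t$ covered signs changes $z$ by $O(1/L)$. By (10) and the chain rule, the relative entropies of an adaptive $N$-shot experiment, summed over all single sign flips, are at most $CN/L$. Pinsker's inequality, averaged over the $L'$ signs, gives $|\mathbb Ey|\le C\sqrt N/L$. Hence $N=\Omega(L^2)$.

*Part 2.* Give $\xi$ one of the densities $(1\pm P_K)/2$, where $P_K$ is the Legendre polynomial. Then $f_\pm(y)=e^{-2\kappa}[i_0(\kappa y)\mp i_K(\kappa y)]$, where Rodrigues' formula gives

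$$i_K(u)=\frac12\int_{-1}^1e^{u\xi}P_K(\xi)\,d\xi=\frac{u^K}{2^{K+1}K!}\int_{-1}^1e^{u\xi}(1-\xi^2)^K\,d\xi .$$

For odd $K$, the optimum lies at $y=\mp1$. If the first gate has $\pm y\ge0$, then $I-I_{\rm opt}\ge\frac38e^{-2\kappa}i_K(\kappa)-o(1)$. With $\varepsilon_K=\frac14e^{-2\kappa}i_K(\kappa)$, a successful protocol thus identifies the density once $\sigma$ is revealed. This requires a relative entropy of at least $1/2$ between the two joint laws of signs and data.

A nonadaptive probe is independent of $\sigma$. Its overlap over $t$ segments therefore has $\mathbb Ey^{2K}\le C_K(t/L^2)^K$. Since $|z_+-z_-|\le C_K|y|^K$, Eq. (10) bounds the mean relative entropy per shot by $C_Kt^{K-1}L^{1-2K}\le C_KL^{-K}$. Hence $N=\Omega_K(L^K)$. ∎

For probes with independent uniform levels, Part 2 holds already with $\sigma_t\equiv1$, that is, for a quasi-static noise rate.

## VII. Conclusion and Outlook

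Data alone suffice to match the global optimum of full-knowledge pulse design, at a shot cost that is optimal in the pulse length up to logarithms. Biasing the probes according to earlier outcomes is essential. Without such feedback, no exponent of $L$ suffices for all accuracies.

The guarantee is asymptotic. Its constants grow quickly with $q,m,\ell,\lambda$, and the exponent of the offline running time depends on $\varepsilon$. We do not claim improved numerical infidelities for the 12-segment pulses of [1], and our lower bounds use worst-case noise rather than their noise model. We also assume ideal preparation and readout and exclude nonunital relaxation. Lifting these restrictions, and combining the biased probes with the network of [1] on hardware, are natural next steps.

## Appendix A: Details of the Short-Pulse Fit

*Proof of Lemma 1.* Estimate each short response within $1/L$. The true table reproduces these estimates within $C/L$, by (A2). Choose any table $\hat R$ that satisfies (A1) and does the same. This is a semialgebraic problem in a constant number of variables.

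Write $\approx$ for equality up to $O(1/L)$. Build $A_s,B_s$ from $R$ and $\hat A_s,\hat B_s$ from $\hat R$ as in Sec. V. Both pairs satisfy (9). Agreement of the responses means

$$\hat B_s\hat A_s\approx B_sA_s,\qquad\hat B_{s'}\hat R(x)\hat A_s\approx B_{s'}R(x)A_s,\qquad e^T\hat A_s\approx e^TA_s .$$

With $Q_s=\hat B_s^+B_s$, these relations give, in order,

$$\hat A_s\approx Q_sA_s,\qquad\hat R(x)Q_s\approx Q_{s'}R(x),\qquad e^TQ_s\approx e^T .$$

On matrix-valued functions of the history, define

$$(TX)(s)=\mathbb E_a\,R(x)^TX(s')R(x),\qquad\Pi X=\tfrac13\,\mathbb E_s\operatorname{tr}X(s)\cdot\mathbb 1 .$$

Then $T\Pi=\Pi T=\Pi$, and mixing implies $\|T^k-\Pi\|\le C\gamma^{2k}$ for a suitable $\gamma<1$.

The function $X(s)=Q_s^TQ_s$ satisfies $TX\approx X$. Hence $X-\Pi X=\sum_{k\ge0}(T^k-\Pi)(X-TX)\approx0$. The singular values of each $Q_s$ thus have approximately equal squares, and $e^TQ_s\approx e^T$ shows that these are approximately 1. The orthogonal polar factor of $Q_s$, corrected by a rotation of angle $O(1/L)$ so that it fixes $e$, is the required $O_s$. ∎

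## Appendix B: Details of the Noise Coordinates

*Proof of Lemma 2.* Define backward in time

$$X_L=\mathbb 1,\qquad X_{t-1}(s)=\mathbb E_a\,R(x)^TX_t(s')M_t(x).$$

Then $\|X_t\|\le1$, and $X_{t-1}=TX_t+N_t$ with $\|N_t\|\le\eta_t\|X_t\|$. Write $X_t=b_t\mathbb 1+Z_t$ with $\Pi Z_t=0$. It follows that

$$|b_{t-1}-b_t|\le\eta_t\|X_t\|,\qquad Z_t=\sum_{k\ge1}(T^{k-1}-\Pi)N_{t+k}.$$

Suppose inductively that $b_j>0$ and $\|Z_j\|\le b_j/2$ for all $j>t$. Then $b_{j-1}\ge(1-2\eta_j)b_j$. Since $\max_j\eta_j=\tilde O(1/L)$, this gives $b_t>0$ and $b_{t+k}\le\gamma^{-k}b_t$. Therefore

$$\|Z_t\|\le Cb_t\sum_{k\ge1}\gamma^k\eta_{t+k}\le b_t/2 ,$$

which closes the induction. In particular, every $X_t(s)$ is invertible. Set

$$W=b_0,\qquad y_0=X_0(s^\circ)/W-1,\qquad y_t(x)=R(x)^TX_t(s')M_t(x)X_{t-1}(s)^{-1}-1 .$$

The recursion for $X_t$ says exactly that $y_t\in\mathcal Y$. The estimates on $Z_t$ and $b_t/b_{t-1}$ give the bound on $\|y_t\|$. Finally, the product telescopes to $V_t=g_t^TX_t(s_t)M_t\cdots M_1$, which proves (2). ∎

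## Appendix C: Details of the Biased Probes

*Proof of Lemma 3.* **Bias functions.** Assign the type $j=0,1,2$ to a scalar, antisymmetric or symmetric traceless basis element $v_i$. Let $F_i$ be, respectively, the identity, the unit generator of rotations about the $x$ axis, or $\operatorname{diag}(-2,1,1)$. These matrices commute and act isometrically on the $yz$ plane, which contains $e$. Define

$$\phi_i(g,x)=(2j+1)\operatorname{tr}\big(F_i^Tg^Tv_i(x)g\big).$$

This function is bounded and has zero average over the last level. The three types are inequivalent irreducible representations of dimension $2j+1$. Schur orthogonality therefore gives, for Haar-random $g$ and uniform $x$,

$$\mathbb E\,[\phi_i(g,x)\,g^Ty_t(x)g]=y_{t,i}F_i .\tag{11}$$

**Averaging over a window.** Fix $\xi$, and recall that $\|D_t\|=\tilde O(1/L)$. Under a uniformly drawn level, $D_t$ has conditional mean zero. Let $h(g,s)$ be a matrix-valued polynomial of degree at most 4. If the levels $t-2r+1,\dots,t$ are uniform, then

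$$\mathbb E\big[h(g_t,s_t)V_t\,\big|\,w_{\le t-2r}\big]=\big(\tilde h+\tilde O(L^{-2})\|h\|_\infty\big)V_{t-2r},\tag{12}$$

where $\tilde h=\bar h+\tilde O(L^{-1})\|h\|_\infty$ does not depend on the earlier levels.

To see this, expand the $2r$ factors $1+D_k$ to first order, with remainder $\tilde O(L^{-2})$. Mixing over $r$ steps has a relative error smaller than any power of $1/L$. Up to this error, the zeroth-order term is $\bar h$. For $k\le t-r$, the term $hD_k$ averages to $\bar h\,\mathbb ED_k=0$. For $k>t-r$, the conditional mean of $hD_k$ given $w_{\le t-r}$ is a polynomial of degree at most 6 and size $\tilde O(1/L)\|h\|_\infty$. The preceding $r$ steps average it to a constant.

**The experiment.** First let $u$ be supported on one index $i$ and on one residue class $\mathcal T$ modulo $d$ of times in $(2r,L-2r]$. Assume $\|u\|_\infty\le(\log L)^{-2}$. For $\omega\in[-\frac12,\frac12]$, draw the level at $t\in\mathcal T$ with probability

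$$\big[1+\omega u_t\,\phi_i(g_{t-1},x_t)\big]/q ,$$

and draw all other levels uniformly. This is done on the computer before the shot. For each index $(t',i')$ that $S^\circ$ pairs with $\mathcal T$, put $b=F_{i'}F_ie$ and record

$$\Xi_{t',i'}=3Y\,\phi_{i'}(g_{t'-1},x_{t'})\;e^Tg_Lb .$$

Given $\xi$, its mean is $b^T\,\mathbb E[\phi_{i'}\,3g_L^Tee^Tg_L\,V_L]\,e$. We evaluate this backward in time. The times $\mathcal T\cup\{t'\}$ are more than $2r$ apart, so (11) and (12) apply to each of them. Every step produces a constant factor and a remainder that multiplies some $V_t$, where $\|V_t\|\le1$:

| Step | Constant factor | Remainder |
|---|---|---|
| Last $2r$ levels | $1+\tilde O(L^{-1})$ | $\tilde O(L^{-2})$ |
| Biased time $t$ and its window | $1+\omega u_ty_{t,i}F_i+\tilde O(L^{-2})$ | $\tilde O(L^{-3})$ |
| Time $t'$ and its window | $y_{t',i'}F_{i'}+\tilde O(L^{-2})$ | $\tilde O(L^{-2})$ |
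| Any other level | $1$ | $0$ |

The second and third rows use $h=\mathbb E_a[\phi D_t]$, which has degree at most 4 and size $\tilde O(1/L)$. There are at most $L$ biased times, and $\sum_t\|u_ty_{t,i}F_i\|\le1$. Also $V_0=W(1+\tilde O(1/L))$. Multiplying out and averaging over $\xi$ gives $\mathbb E\,\Xi_{t',i'}=F(\omega)+\tilde O(L^{-2})$, with

$$F(\omega)=\mathbb E\Big[W\,y_{t',i'}\;b^TF_{i'}\prod_{t\in\mathcal T}(1+\omega u_ty_{t,i}F_i)\,e\Big].$$

Since $|b|=1$, we have $F'(0)=(S^\circ u)_{t',i'}/L$.

**Extracting the derivative.** The polynomial $F$ is bounded on the complex unit disk. Its Taylor polynomial of degree $O(\log L)$ therefore approximates it within $L^{-3}$ on $[-\frac12,\frac12]$. Interpolate at Chebyshev nodes and differentiate at zero. By Bernstein's inequality and the logarithmic Lebesgue constant, the weights of this rule have absolute sum $\tilde O(1)$. This estimates each coordinate of $S^\circ u$ with bias $\tilde O(1/L)$. The unpaired coordinates are zero.

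For a unit vector $f$, the quantity $|f^T\Xi|$ is at most $3\sum_{i'}|\sum_{t'}f_{t',i'}\phi_{i'}|$. The times $t'$ are unbiased, so each inner sum is a martingale. By Azuma's inequality, $f^T\Xi$ is sub-Gaussian with a constant parameter. Thus $N_0$ shots per node give a statistical error $\tilde O(L/\sqrt{N_0})$ in $f^TS^\circ u$, with the required probability.

A general $u$ splits into $O(d)$ rescaled pieces of this form, plus coordinates that $S^\circ$ ignores. Altogether,

$$|f^T\zeta|\le\tilde O\big(dL^{-1/2}+dL/\sqrt{N_0}\big)\,\|u\|_\infty .$$

Taking $N_0=\tilde O(d^2L^2/\delta^2)$ proves the lemma. ∎

## Appendix D: Details of the Power Iteration

*Proof of Lemma 4.* Maintain a symmetric $\hat S$ with entries in $[-C_1/L,C_1/L]$, starting from zero. Let $H=S^\circ-\hat S$. Then $\|Hu\|_\infty\le C|u|/\sqrt L$ for all $u$. Put

$$p=c\varepsilon\theta^2,\qquad\kappa=C\log L/\theta,\qquad\delta=c\theta p/\kappa .$$

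This $\delta$ is admissible in Lemma 3 when $L\ge\varepsilon^{-C}$.

A *run* draws $u_0$ uniformly from the unit sphere and uses Lemma 3 to iterate

$$u_{k+1}=\tfrac2\theta\,(Hu_k+\zeta_k).$$

It halts as soon as $|u_{k+1}|>1$, or after $C\log L$ steps. We apply the error bound of Lemma 3 to all coordinate vectors and to an eigenvector $f$ of $H$ with largest absolute eigenvalue.

With overwhelming probability $\|u_0\|_\infty\le\kappa/\sqrt L$, and by induction the same bound holds for every iterate before halting. Consequently

$$|\zeta_k|\le\theta/4,\qquad\tfrac2\theta|f^T\zeta_k|\le p/(2\sqrt n).$$

Suppose $\|H\|\ge\theta$. Except with probability $p$, we have $|f^Tu_0|\ge p/\sqrt n$. This overlap then grows by a factor of at least $3/2$ per step, so the run reaches $|u_{k+1}|>1$. If a run does not reach it, we output $\hat S$.

If a run does reach it, let $u'=u_{k+1}/|u_{k+1}|$. Then $u'^THu_k\ge\theta/4$ and $|u_k|\le1$. Add $\frac\theta8(u'u_k^T+u_ku'^T)$ to $\hat S$. This lowers $\|H\|_F^2$ by at least $\theta^2/16$. Then clip the entries of $\hat S$ to $[-C_1/L,C_1/L]$, which cannot increase $\|H\|_F$, and start a new run.

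Since $\|S^\circ\|_F\le C$, there are at most $C/\theta^2$ runs. Except with probability $\varepsilon/4$, the output has $\|H\|<\theta$, and hence $\|\hat S-S\|\le2\theta$. The $O(\theta^{-2}\log L)$ applications of Lemma 3 use $L^2(\log L/\varepsilon)^C$ shots. ∎
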